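\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ncl}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Hom}{Hom}
\setenumerate{label=\textup{(\roman*)}}

\title[Coset correct means and degrees of nilpotence]{Coset correct means and the degree of nilpotence of an arbitrary group}
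\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martino and Valiunas used \emph{coset correct means} to define the probability that two elements of an arbitrary group commute. They proved that this number is rational, does not depend on the mean, and is positive exactly for finite-by-abelian-by-finite groups.

We extend their theorem to the probability that $[x_0,\ldots,x_k]=1$, for every $k$. This probability is again rational and independent of the mean, and we characterise the groups in which it is positive. If it is at least $\alpha>0$, then the group has a normal subgroup $H$ of nilpotency class at most $2k$ whose index, and the order of $\gamma_{2k}(H)$, are bounded in terms of $k$ and $\alpha$. The number $2k$ is optimal for every $k$. For $k\geq3$ this is new even for finite groups.

We also answer a question of Martino and Valiunas on invariant means, and a question of Martino, Tointon, Valiunas and Ventura on compact groups.
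\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper studies the groups in which the nilpotent law $[x_0,\ldots,x_k]=1$ holds with positive probability, with no finiteness assumption on the group. We write $[x,y]=x^{-1}y^{-1}xy$, and longer commutators are left-normed.

The probabilities come from the following notion, due to Martino and Valiunas \cite{MV}. A \emph{mean} on a set is a finitely additive probability measure defined on all of its subsets. A mean $\mu$ on a group $G$ is a \emph{coset correct mean} (\emph{CCM}) if $\mu(gH)=1/[G:H]$ for all $g\in G$ and $H\leq G$, where $1/\infty=0$. Every group has one \cite[Theorem~1.3]{MV}. Iterated integration, with the last variable innermost, gives a mean $\mu^{(n)}$ on $G^n$.

\begin{defn}
For $k\geq0$ let $\Nil_k(G)=\{(x_0,\ldots,x_k)\in G^{k+1}:[x_0,\ldots,x_k]=1\}$. The \emph{degree of $k$-step nilpotence} of $G$ with respect to a CCM $\mu$ is
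\[
\dc^k_\mu(G)\coloneqq\mu^{(k+1)}(\Nil_k(G)).
\]
\end{defn}

For a finite group this is simply the proportion of tuples lying in $\Nil_k(G)$. The main theorem of \cite{MV} is about $k=1$: the number $\dc^1_\mu(G)$ is rational, independent of $\mu$, and positive if and only if $G$ is finite-by-abelian-by-finite (FAF). To state the result for all $k$ we need classes of groups to take the place of FAF groups. Write $\ncl{y}$ for the normal closure of an element $y$.

\begin{defn}\label{def:classes}
Let $\Ncl_0(r)$ be the class of groups of order at most $r$. For $k\geq1$, a group $G$ belongs to $\Ncl_k(r)$ if it has a subgroup $H$ of index at most $r$ such that $G/C_G(\ncl{y})\in\Ncl_{k-1}(r)$ for all $y\in H$.
\end{defn}

\begin{thm}[see Theorems~\ref{thm:char}, \ref{thm:structure} and~\ref{thm:indep}]\label{thm:main}
Let $G$ be a group with a CCM $\mu$, and let $k\geq1$.
\begin{enumerate}
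\item We have $\dc^k_\mu(G)>0$ if and only if $G\in\Ncl_k(r)$ for some $r$.
\item If $\dc^k_\mu(G)\geq\alpha>0$, then $G$ has a normal subgroup $H$ with $\gamma_{2k+1}(H)=1$ such that $[G:H]$ and $|\gamma_{2k}(H)|$ are finite and bounded in terms of $k$ and $\alpha$.
\item The number $\dc^k(G)\coloneqq\dc^k_\mu(G)$ is rational and is the same for all CCMs $\mu$.
\end{enumerate}
\end{thm}

Every FAF group lies in some $\Ncl_1(r)$, so for $k=1$ we recover the theorem of \cite{MV}. The bounds in (ii) are effective but very large, and we have not tried to optimise them. The number $2k$, however, cannot be lowered.

\begin{thm}[see Example~\ref{ex:sharp}]\label{thm:sharp}
For each $k\geq1$ there is a group $G$ with $\dc^k(G)>0$ in which $\gamma_{2k-1}(H)$ is infinite and $\gamma_{2k}(H)\neq1$ for every finite index subgroup $H$. There are also finite groups, with $\dc^k$ bounded away from zero, in which the least index of a subgroup of class at most $2k-1$ is arbitrarily large.
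\end{thm}

Part (iii) of Theorem~\ref{thm:main} rests on a result about arbitrary equations. Here $F_n$ is the free group of rank $n$.

\begin{thm}[see Theorem~\ref{thm:equations} and Corollary~\ref{cor:amenable}]\label{thm:inv}
Let $G$ be virtually nilpotent and let $w\in G*F_n$. All left invariant means on $G^n$ give the same measure to $\{x\in G^n:w(x)=1\}$, and this measure is rational. For $\Nil_k(G)$ it equals $\dc^k(G)$.
\end{thm}

It is asked in \cite[Remark~8.5]{MV} whether, in a FAF group $G$, the measure of the set of commuting pairs depends on the choice of an invariant mean on $G^2$. Theorem~\ref{thm:inv} shows that it does not. Our methods have two further consequences.

\begin{thm}[see Corollaries~\ref{cor:compact} and~\ref{cor:limit}]\label{thm:cors}
Let $k\geq1$.
\begin{enumerate}
\item If $G$ is a compact group and $\Nil_k(G)$ has positive Haar measure, then $G$ has an open subgroup that is nilpotent of class at most $k$.
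\item Every limit point of $\{\dc^k(G):G\text{ finite}\}$ is rational.
\end{enumerate}
\end{thm}

\subsection*{Results in the literature}

For finite groups, the case $k=1$ of Theorem~\ref{thm:main}(ii) is due to P.~M.~Neumann \cite{Neumann}, and Tointon \cite{Tointon} extended it to sequences of measures on infinite groups. For general $k$, Shalev \cite{Shalev} found a subgroup of class at most $k$ whose index is bounded in terms of $k$, $\alpha$ and the number of generators. Martino, Tointon, Valiunas and Ventura \cite{MTVV} extended this to finitely generated groups, and proved for those groups that the value does not depend on the method of sampling. They asked for an algebraic characterisation with bounds that do not involve the number of generators \cite[Question~1.10]{MTVV}. Theorems~\ref{thm:char} and~\ref{thm:structure} give one.

The closest earlier result is that of Eberhard and Shumyatsky \cite{ES}, who proved Theorem~\ref{thm:main}(ii) for finite groups when $k=2$, showed that it is sharp in that case, and left $k\geq3$ open. Detomi, Morigi and Shumyatsky \cite{DMS} also record $k\geq 3$ as open. Under a covering condition on commutators of weight $k$ they obtain a nilpotent subgroup of bounded index, with a bound on the class that involves the parameters of that condition. A related theorem, on bounded FC-nilpotent groups, is due to Hempel and Palac\'in \cite{HP}. Theorem~\ref{thm:sharp} shows that for $k\geq3$ one cannot bound $|\gamma_{k+1}(H)|$ or even $|\gamma_{k+2}(H)|$; compare the end of \cite[\S1]{ES}.

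Theorem~\ref{thm:cors}(i) answers \cite[Question~1.20]{MTVV}. It was known for $k=1$ \cite{HR}, for $k=2$ \cite{AM1}, and for profinite groups \cite{MTVV}; see also \cite{AM2}. The case $k=1$ of Theorem~\ref{thm:cors}(ii) is due to Eberhard \cite{Eb1}.

Several of our tools are adapted from elsewhere. Inducting through quotients by centralisers follows \cite{Shalev,MTVV}, and treating a character as one more variable follows \cite{Eb2}. The independence of the invariant mean in Theorem~\ref{thm:inv} can also be deduced from Zorin-Kranich's extension \cite{ZK} of Walsh's ergodic theorem \cite{Walsh}, and our proof of that point is a scalar form of Walsh's argument. The use of convolutions is modelled on Viola's theorem \cite{Viola} that sums of small-bias generators fool polynomials. The principle that a biased polynomial is determined by finitely many of its derivatives comes from \cite{GT,KL}.

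\subsection*{Structure of the paper}

Section~\ref{sec:prelims} collects facts about means and polynomial maps. Section~\ref{sec:transverse} studies subsets of a product of groups whose fibres are subgroups, and Section~\ref{sec:structure} applies this to prove parts (i) and (ii) of Theorem~\ref{thm:main}. Sections~\ref{sec:poly} and~\ref{sec:indep} prove part (iii) and Theorem~\ref{thm:inv}. Theorem~\ref{thm:cors} is proved in Section~\ref{sec:cors}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelims}

A quantity is \emph{$(a,b,\ldots)$-bounded} if it is at most some function of $a,b,\ldots$ alone.

\subsection*{Products and convolutions of means}

We regard a mean $\mu$ as a positive functional on bounded functions, written $\mu(f)=\int f\dd\mu$. We often use the fact that if $0\leq f\leq1$ and $\mu(f)\geq\delta$, then $\mu\{f\geq\delta/2\}\geq\delta/2$. The \emph{product} of two means, and the \emph{convolution} of two means on a group, are defined by
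\[
(\mu\otimes\nu)(F)=\iint F(x,y)\dd\nu(y)\dd\mu(x),\qquad(\mu*\nu)(f)=\iint f(xy)\dd\nu(y)\dd\mu(x).
\]
Both operations are associative, and $\mu^{(n)}=\mu\otimes\cdots\otimes\mu$. The order of integration matters in general.

The image of a CCM under a surjective homomorphism, a left or right translation, or inversion is a CCM. Left invariant means are CCMs. If $\nu$ is a CCM then so is $\mu*\nu$, and if $\nu$ is left invariant then $\mu*\nu=\nu$.

A product of CCMs on $A$ and $B$ is a CCM on $A\times B$ (compare \cite[Lemma~4.3]{MV}). Indeed, let $L\leq A\times B$ have projection $L_A$ to $A$. The non-empty fibres of a coset of $L$ are cosets of $L\cap B$, they lie over a coset of $L_A$, and $[A\times B:L]=[A:L_A][B:L\cap B]$.

Write $L^2(\nu)$ for the Hilbert space obtained from the bounded functions and the form $\langle f,g\rangle=\nu(f\bar g)$.

\begin{lem}\label{lem:CS}
For means $\mu,\nu$ and a bounded function $F$ we have
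\[
|(\mu\otimes\nu)(F)|^2\leq\iiint F(y,x)\overline{F(y',x)}\dd\nu(x)\dd\mu(y')\dd\mu(y).
\]
\end{lem}

\begin{proof}
There is $v\in L^2(\nu)$ with $\langle v,u\rangle=\int\langle F(y,\cdot),u\rangle\dd\mu(y)$ for all $u$. The two sides are $|\langle v,1\rangle|^2$ and $\|v\|^2$.
\end{proof}

Every amenable group has a bi-invariant mean. Every left invariant mean is a weak$^*$ limit of a net of finitely supported probability measures $\lambda$ satisfying $\|g\lambda-\lambda\|_1\to0$ for all $g$; see \cite{Day} or \cite[Proposition~3.11]{MV}.

\subsection*{Polynomial maps}

For a map of groups $P\colon\Gamma\to N$ and $h\in\Gamma$, put $\partial_hP(x)=P(x)^{-1}P(xh)$. We call $P$ \emph{polynomial of degree at most $d$} if all its $(d+1)$-fold derivatives are identically $1$. Constants and homomorphisms are polynomial.

A map $p$ from $\Gamma$ to an abelian group has degree at most $d$ exactly when its linear extension to $\Z\Gamma$ vanishes on $I^{d+1}$, where $I$ is the augmentation ideal. Such maps form a group. Moreover, $x\mapsto p(x^{-1})$ and $(x,y)\mapsto p(xy)$ then have degree at most $d$, and $x\mapsto p(axb)-p(a'xb')$ has degree at most $d-1$ for all $a,b,a',b'\in\Gamma$.

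\begin{lem}\label{lem:period}
Let $B$ be abelian and let $u\colon\Z\to B$ have degree at most $d$.
\begin{enumerate}
\item If $qB=0$, then $u$ has period $q\cdot d!$.
\item If $u$ has period $s$, then $s^du$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), write $u(n)=\sum_{i\leq d}\binom ni b_i$ and note that $q$ divides $\binom{q\cdot d!}{j}$ for $1\leq j\leq d$. For (ii), if $d\geq 1$ then the $(d-1)$-th difference of $u$ is affine with period $s$. So $su$ has degree at most $d-1$, and we iterate.
\end{proof}

We quote two results.

\begin{thm}[Leibman {\cite[Theorem~3.2]{Leibman}}]\label{thm:leibman}
The polynomial maps from a group to a nilpotent group form a group under pointwise multiplication.
\end{thm}

\begin{thm}[Jennings, Lazard; see \cite{Lazard} and {\cite[Chapters~11 and~12]{DDMS}}]\label{thm:lazard}
Let $N$ be a group, $\ell$ a prime and $I$ the augmentation ideal of $\F_\ell N$. Then $N\cap(1+I^n)=\prod_{i\ell^j\geq n}\gamma_i(N)^{\ell^j}$. In particular, a nilpotent $\ell$-group $N$ of finite exponent embeds in the unit group of $\F_\ell N/I^n$ for large $n$.
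\end{thm}

\section{Transverse sets}\label{sec:transverse}

Let $G_1,\ldots,G_n$ be groups. For $J\subseteq[n]=\{1,\ldots,n\}$ put $G_J=\prod_{i\in J}G_i$, so that $G_\varnothing$ is a point. A \emph{slice} of a set $Z\subseteq G_{[n]}$ is obtained by fixing some coordinates, and a \emph{fibre} by fixing all but one. A \emph{box} is a subgroup of the form $H_1\times\cdots\times H_n$.

\begin{defn}
A set $Z\subseteq G_{[n]}$ is \emph{transverse} if each of its fibres is a subgroup.
\end{defn}

The name is taken from \cite{BGM}, which treats products of two vector spaces; see also \cite{GM}. Slices and intersections of transverse sets are transverse. Arguing one coordinate at a time, we see that a transverse set containing a left coset of a box contains the box itself.

\subsection*{Changing the order of integration}

\begin{defn}
For $n=0$, a set is \emph{$r$-large} if it is non-empty. For $n\geq1$, a set $Z\subseteq G_{[n]}$ is \emph{$r$-large} if $G_1$ has a subgroup $H$ of index at most $r$ such that, for each $x\in H$, the slice of $Z$ at $x_1=x$ is $r$-large. We call $Z$ \emph{totally $r$-large} if it is $r$-large for every ordering of the factors.
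\end{defn}

The following properties are immediate by induction on $n$.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item\label{L1} The intersection of an $r$-large set with an $s$-large set is $rs$-large. Its intersection with a box is $r$-large in that box. A set is $r$-large if and only if its preimage under a product of surjective homomorphisms is.
\item\label{L2} An $r$-large set has measure at least $r^{-n}$ for every product $\mu_1\otimes\cdots\otimes\mu_n$ of CCMs.
\item\label{L3} A set $Z$ is $r$-large if and only if the points of $G_{[n-1]}$ over which the fibre of $Z$ contains a subgroup of index at most $r$ form an $r$-large set.
\end{enumerate}
For $y\in G_n$, let $Z^y\subseteq G_{[n-1]}$ denote the slice at $x_n=y$.

\begin{lem}\label{lem:pigeon}
Let $Z\subseteq G_{[n]}$ be transverse. Suppose that for any $y_0,\ldots,y_t\in G_n$ there are $i<j$ such that $Z^{y_i^{-1}y_j}$ is totally $s$-large. Then $G_n$ has a subgroup $H$ of index at most $t$ such that $Z^y$ is totally $s^{2t}$-large for all $y\in H$.
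\end{lem}

\begin{proof}
The set $T=\{y:Z^y\text{ is totally $s$-large}\}$ is symmetric and contains $1$. The hypothesis shows that $H=\langle T\rangle$ has index at most $t$. Every element of $H$ has length less than $2t$ with respect to $T$, since otherwise the prefixes of lengths $0,2,\ldots,2t$ of a geodesic word would contradict the hypothesis. Now use $Z^{yy'}\supseteq Z^y\cap Z^{y'}$ and \ref{L1}.
\end{proof}

The next statement is our substitute for Fubini's theorem.

\begin{prop}\label{prop:fubini}
If a transverse set $Z\subseteq G_{[n]}$ has measure at least $\delta>0$ for some product of CCMs, then it is totally $r$-large for an $(n,\delta)$-bounded $r$. In particular, a transverse set that is $s$-large in one order is totally $r$-large for an $(n,s)$-bounded $r$.
\end{prop}

\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Put $t=\lceil2/\delta\rceil$. The set $E\subseteq G_{[n-1]}$ of points over which the fibre has index at most $t$ has measure at least $\delta/2$. For any $y_0,\ldots,y_t\in G_n$, the slices $Z^{y_i^{-1}y_j}$ with $i<j$ cover $E$. One of them therefore has measure at least $\delta/(2t^2)$, and by induction it is totally $s$-large with $s$ bounded. By Lemma~\ref{lem:pigeon} there is a bounded $r_1$ such that $Z$ is $r_1$-large in every order that begins with $G_n$.

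Given $i<n$, take such an order that ends with $G_i$. By \ref{L2}, a product of CCMs taken in this order gives $Z$ measure at least $r_1^{-n}$. Repeating the first paragraph deals with every order that begins with $G_i$. The last assertion follows from \ref{L2} and the existence of CCMs.
\end{proof}

\subsection*{Finding a box}

\begin{lem}\label{lem:increment}
Let $Y\subseteq G_{[n]}$ satisfy $\nu(Y)\geq\delta>0$ for a CCM $\nu$, and let $t\geq1$. Call a transverse set $X\supseteq Y$ \emph{admissible} if it is a union of left cosets of some box of index at most $t$. Then there is a box of $(n,\delta,t)$-bounded index that lies in every admissible set.
\end{lem}

\begin{proof}
Let $C$ be a left coset of a finite index box $H$. Suppose that an admissible set $X$, which is a union of left cosets of the box $K$ of index at most $t$, does not contain $C$. The left cosets of $H\cap K$ in $C$ form a finite $n$-dimensional grid, and each of them is contained in $X$ or disjoint from it.

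As the fibres of $X$ are subgroups, each axis-parallel line of the grid either lies in $X$ or has at most half of its points in $X$. Starting from one omitted point and moving in each direction in turn, we find that $X$ omits a proportion at least $2^{-n}$ of the grid. Since $Y\subseteq X$ and all points of the grid have equal measure, one of them, say $C'$, satisfies
\[
\frac{\nu(Y\cap C')}{\nu(C')}\geq\frac1{1-2^{-n}}\cdot\frac{\nu(Y\cap C)}{\nu(C)}.
\]

Start with $C=G_{[n]}$ and repeat this step for as long as possible. There are at most $2^n\log(1/\delta)$ steps, and each multiplies the index by at most $t$. The final coset lies in every admissible set, and hence so does the corresponding box.
\end{proof}

For $Z\subseteq G_{[n]}$ and $J\subseteq[n]$, define
\[
Z(J)=\{x\in G_J:(x,y)\in Z\text{ for all }y\in G_{J^c}\}.
\]
If $Z$ is transverse, so is $Z(J)$. The following theorem is the source of the number $2k$.

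\begin{thm}\label{thm:box}
Let $n=2k+1$ and let $Z\subseteq G_{[n]}$ be transverse. If $Z(J)$ is $s$-large whenever $|J|=k+1$, then $Z$ contains a box of $(k,s)$-bounded index.
\end{thm}

\begin{proof}
In this proof, ``large'' means totally $r$-large for a $(k,s)$-bounded $r$. By Proposition~\ref{prop:fubini}, $Z(J)$ is large when $|J|=k+1$. Since $Z(J')\supseteq Z(J)\times G_{J'\setminus J}$ for $J'\supseteq J$, it is also large when $|J|>k+1$. If we replace $G_{[n]}$ by a box, and $Z$ by its intersection with that box, then every large $Z(J)$ remains large.

We go through the sets $J$ with $|J|\leq k$ in decreasing order of size, and make each $Z(J)$ large by passing to a box of bounded index. When we reach $J$, the set $Z(J^c)$ is large because $|J^c|\geq k+1$, and $Z(J\cup\{i\})$ is large for every $i\in J^c$.

Apply \ref{L3} to each $Z(J\cup\{i\})$, with $i$ placed last, and intersect the resulting sets. We obtain a set $E\subseteq G_J$, which is $r$-large for a bounded $r$, with the following property. For each $x\in E$ there are subgroups $K_i\leq G_i$ of bounded index, for $i\in J^c$, such that the slice $Z_x\subseteq G_{J^c}$ contains every point $y$ having $y_i\in K_i$ for at least one $i$. Thus every fibre of $Z_x$ in direction $i$ is a subgroup containing $K_i$, and so $Z_x$ is a union of left cosets of $\prod_{i\in J^c}K_i$.

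Each $Z_x$ also contains the set $Y=Z(J^c)$, which does not depend on $x$ and whose measure is bounded below by \ref{L2}. Lemma~\ref{lem:increment} now gives a single box $H\leq G_{J^c}$ of bounded index that lies in $Z_x$ for all $x\in E$. After passing to $G_J\times H$ we have $Z(J)\supseteq E$, so $Z(J)$ is large by Proposition~\ref{prop:fubini}.

After fewer than $2^n$ steps we reach $J=\varnothing$. To say that $Z(\varnothing)$ is non-empty is to say that $Z$ contains the whole of the current box.
\end{proof}

\section{Groups with positive degree of nilpotence}\label{sec:structure}

\subsection*{Commutators of normal closures}

The set $\Nil_k(G)$ need not be transverse, so we work with its subset
\[
T_k(G)\coloneqq\{(x_0,\ldots,x_k)\in G^{k+1}:[\ncl{x_0},\ldots,\ncl{x_k}]=1\}.
\]
This set is transverse, because $\ncl{xy^{-1}}\leq\ncl x\ncl y$ and $[AB,C]=[A,C][B,C]$ for normal subgroups $A,B,C$. Write $C_y=C_G(\ncl y)$, a normal subgroup of $G$. Directly from the definition,
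\begin{equation}\label{eq:slice}
T_k(G)^y\text{ is the preimage in $G^k$ of }T_{k-1}(G/C_y).
\end{equation}

\begin{prop}\label{prop:Tlarge}
If $k\geq0$ and $\dc^k_\mu(G)\geq\alpha>0$, then $T_k(G)$ is totally $r$-large for a $(k,\alpha)$-bounded $r$.
\end{prop}

\begin{proof}
If $k=0$ then $|G|\leq1/\alpha$, which is the claim. Let $k\geq1$, write $c(x)=[x_0,\ldots,x_{k-1}]$ for $x\in G^k$, and put $t=\lceil2/\alpha\rceil!$. We have
\[
\dc^k_\mu(G)=\int\frac{1}{[G:C_G(c(x))]}\dd\mu^{(k)}(x).
\]
Hence the set $E$ of those $x$ for which $C_G(c(x))$ has index at most $2/\alpha$ has measure at least $\alpha/2$. For $x\in E$, this centraliser contains a normal subgroup of $G$ of index at most $t$.

Take any $y_0,\ldots,y_t\in G$. For each $x\in E$, one of the elements $y=y_i^{-1}y_j$ with $i<j$ lies in that normal subgroup, and then $c(x)\in C_y$. So one of these elements $y$ satisfies
\[
\dc^{k-1}_{\bar\mu}(G/C_y)=\mu^{(k)}\{x:c(x)\in C_y\}\geq\frac{\alpha}{2t^2},
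\]
where $\bar\mu$ is the image of $\mu$ in $G/C_y$. By induction and \eqref{eq:slice}, the slice $T_k(G)^y$ is totally $s$-large for a bounded $s$. Lemma~\ref{lem:pigeon} and Proposition~\ref{prop:fubini} complete the proof.
\end{proof}

\begin{thm}\label{thm:char}
If $\dc^k_\mu(G)\geq\alpha>0$ for a CCM $\mu$, then $G\in\Ncl_k(r)$ for a $(k,\alpha)$-bounded $r$. Conversely, if $G\in\Ncl_k(r)$, then $1/\dc^k_\mu(G)$ is finite and $(k,r)$-bounded for every CCM $\mu$.
\end{thm}

\begin{proof}
By \eqref{eq:slice} and \ref{L1}, we have $G\in\Ncl_k(r)$ exactly when $T_k(G)$ is $r$-large in the order $x_k,\ldots,x_0$. The first assertion is therefore a consequence of Proposition~\ref{prop:Tlarge}. The second follows from Proposition~\ref{prop:fubini} and \ref{L2}, since $T_k(G)\subseteq\Nil_k(G)$.
\end{proof}

\subsection*{The nilpotent subgroup}

\begin{thm}\label{thm:structure}
If $k\geq1$ and $\dc^k_\mu(G)\geq\alpha>0$, then $G$ has a normal subgroup $H$ such that $\gamma_{2k+1}(H)=1$ and both $[G:H]$ and $|\gamma_{2k}(H)|$ are $(k,\alpha)$-bounded.
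\end{thm}

\begin{proof}
By Proposition~\ref{prop:Tlarge}, $T_k(G)$ is totally $r$-large with $r$ bounded. For normal subgroups $N_1,\ldots,N_n$ and indices $j_0<\cdots<j_k$ we have
\begin{equation}\label{eq:drop}
[N_1,\ldots,N_n]\leq[N_{j_0},\ldots,N_{j_k}].
\end{equation}
So the transverse set $Z=T_{2k}(G)\subseteq G^{2k+1}$ satisfies $Z(J)\supseteq T_k(G)$ whenever $|J|=k+1$. By Theorem~\ref{thm:box} it contains a box of bounded index. Let $L$ be the normal core of the intersection of the factors of this box. Then $L$ has bounded index and $\gamma_{2k+1}(L)=1$.

The subgroup $B=\gamma_{2k}(L)$ is central in $L$, and the map $c\colon L^{2k}\to B$ given by $c(x)=[x_1,\ldots,x_{2k}]$ is a homomorphism in each variable. Let $\widehat B=\Hom(B,\Q/\Z)$. We shall apply Theorem~\ref{thm:box} a second time, to the transverse set
\[
Z=\{(x,\chi)\in L^{2k}\times\widehat B:\chi(c(x))=0\}.
\]
If $J\subseteq[2k]$ and $|J|=k+1$, then $Z(J)\supseteq T_k(G)\cap L^{k+1}$ by \eqref{eq:drop}, so $Z(J)$ is $r$-large.

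Now let $J=I\cup\{2k+1\}$, where $I\subseteq[2k]$ and $|I|=k$. By \eqref{eq:drop}, \ref{L1} and \ref{L3}, there is an $r^k$-large set $E\subseteq L^I$ with the following property. For each $a\in E$ and $i\in[2k]\setminus I$ there is a subgroup $K_i\leq L$ of index at most $r$ such that $c(x)=1$ whenever $x_I=a$ and $x_i\in K_i$. On the tuples with $x_I=a$, the map $c$ therefore takes at most $r^k$ values, each of order dividing $r!$. These values generate a subgroup of $B$ of bounded order, whose annihilator has bounded index in $\widehat B$. By \ref{L3}, $Z(J)$ is $s$-large with $s$ bounded.

Thus $Z$ contains a box $L_1\times\cdots\times L_{2k}\times X$ of bounded index. Let $H$ be the normal core in $G$ of $\bigcap_iL_i$. Every $\chi\in X$ vanishes on $\gamma_{2k}(H)$. Since $\widehat B$ separates the points of $B$, the group $\gamma_{2k}(H)$ embeds in $\Hom(\widehat B/X,\Q/\Z)$, which has order $[\widehat B:X]$.
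\end{proof}

\section{Polynomial maps and convolutions of CCMs}\label{sec:poly}

By Theorem~\ref{thm:structure}, Theorem~\ref{thm:main}(iii) is really a statement about virtually nilpotent groups. The difficulty is that the solution set of an equation in such a group can have measure $0$ for one CCM and $1$ for another \cite[Example~8.6]{MV}. We show that this does not happen for convolutions of sufficiently many CCMs. Throughout this section, $\Gamma$ is an amenable group.

\begin{defn}
Let $\W_D(\Gamma)$ be the set of convolutions of $D$ CCMs on $\Gamma$. A bounded function $f$ on $\Gamma$ is \emph{$D$-determined} if $W(f)$ is the same for all $W\in\W_D(\Gamma)$; this number is then the \emph{value} of $f$. A set is $D$-determined if its indicator function is.
\end{defn}

The sets $\W_D(\Gamma)$ decrease as $D$ grows, are closed under left and right translation, and contain all left invariant means. Linear combinations and uniform limits of $D$-determined functions are $D$-determined.

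\begin{lem}\label{lem:W}
\leavevmode
\begin{enumerate}
\item If $W\in\W_D(\Gamma)$ and $m$ is a left invariant mean on a group $\Gamma'$, then $W\otimes m\in\W_D(\Gamma\times\Gamma')$.
\item Let $K\unlhd\Gamma$ have finite index, with transversal $A$, and put $f_a(x)=f(ax)$ for $x\in K$. If $f_a$ is $D$-determined on $K$ for every $a\in A$, then $f$ is $D$-determined, and its value is the average of the values of the $f_a$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), left invariance of $m$ gives $(\mu_1\otimes m)*\cdots*(\mu_D\otimes m)=(\mu_1*\cdots*\mu_D)\otimes m$.

For (ii), a CCM $\mu$ on $\Gamma$ is the average over $a\in A$ of the left translates by $a$ of the CCMs $S\mapsto|A|\,\mu(aS)$ on $K$. We have
\[
a_1x_1\cdots a_Dx_D=ax_0\cdot x_1^{a_2\cdots a_D}x_2^{a_3\cdots a_D}\cdots x_D,
\]
where $a_1\cdots a_D=ax_0$ with $a\in A$ and $x_0\in K$. Automorphisms and translations of $K$ preserve CCMs. Hence $(\mu_1*\cdots*\mu_D)(f)$ is an average, over $(a_1,\ldots,a_D)\in A^D$, of integrals of $f_a$ against members of $\W_D(K)$. Each $a$ occurs equally often.
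\end{proof}

\subsection*{Finite targets}

A \emph{phase} is a polynomial map to a finite subgroup of $\C^\times$.

\begin{prop}\label{prop:phase}
Every phase of degree at most $d$ on an amenable group is $2^d$-determined.
\end{prop}

\begin{proof}
We induct on $d$, for all amenable groups at once. The case $d=0$ is trivial. Let $f$ be a phase of degree at most $d$ on $\Gamma$, where $d\geq1$, and put $D=2^{d-1}$.

\smallskip
\emph{Step 1: all left invariant means agree on $f$.} Suppose that $m(f)\neq m'(f)$ for two such means, say with $m(f)\neq0$. Choose finitely supported probability measures $\lambda_1,\lambda_2,\ldots$ such that $\|g\lambda_n-\lambda_n\|_1<1/n$ for all $g$ in the supports of $\lambda_1,\ldots,\lambda_{n-1}$, and such that $\lambda_{2n}(f)\to m(f)$ and $\lambda_{2n+1}(f)\to m'(f)$. Let $\Gamma_0$ be the subgroup generated by all the supports. Every weak$^*$ accumulation point of $(\lambda_n)$ is a left invariant mean on $\Gamma_0$. By induction, $\lambda_n(g)$ therefore converges for every phase $g$ on $\Gamma_0$ of degree at most $d-1$.

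Let $m_0$ be an accumulation point of $(\lambda_{2n})$, viewed as a Radon measure on the Stone--\v Cech compactification $\beta\Gamma_0$. For $\omega\in\beta\Gamma_0$ and $x\in\Gamma_0$ put $g_\omega(x)=\lim_{h\to\omega}f(x)\overline{f(xh)}$. As a pointwise limit of phases of degree at most $d-1$ with values in one finite group, $g_\omega$ is again such a phase. Left invariance gives $f(x)\overline{m_0(f)}=\int g_\omega(x)\dd m_0(\omega)$, and so
\[
\lambda_n(f)\,\overline{m_0(f)}=\int\lambda_n(g_\omega)\dd m_0(\omega).
\]
The right hand side converges by dominated convergence. Since $m_0(f)=m(f)\neq0$, the sequence $\lambda_n(f)$ converges, a contradiction.

Applying this to $x\mapsto f(x^{-1})$ shows that right invariant means also agree on $f$. From now on let $m$ be a bi-invariant mean on $\Gamma$. If $(F_i)$ is a left F\o lner net, then so is $(F_ix_i)$ for any choice of elements $x_i$. It follows that
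\begin{equation}\label{eq:uniform}
\frac1{|F_i|}\sum_{h\in F_i}f(hx)\longrightarrow m(f)\quad\text{uniformly in }x.
\end{equation}
The same holds with $f(xh)$ in place of $f(hx)$ along right F\o lner nets.

\smallskip
\emph{Step 2: a biased coset.} Suppose that, for some finite index $K\unlhd\Gamma$ and some $a\in\Gamma$, the phase $f_a(x)=f(ax)$ on $K$ has invariant mean $b\neq0$. By \eqref{eq:uniform} for $K$, the function $\bar bf_a$ is a uniform limit of averages of the functions $x\mapsto f_a(x)\overline{f_a(hx)}$. These are phases of degree at most $d-1$, and so is $f_{a'}/f_a$ for every $a'\in\Gamma$. By induction every $f_{a'}$ is $D$-determined, and hence so is $f$, by Lemma~\ref{lem:W}(ii).

We may therefore assume that $f_a$ has invariant mean zero for all $K$ and $a$. We shall prove that $W(f)=0$ for all $W\in\W_{2D}(\Gamma)$.

\smallskip
\emph{Step 3: weak mixing.} Let $\rho$ be the unitary representation on $L^2(m)$ given by $\rho(h)g(x)=g(xh)$. We claim that
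\begin{equation}\label{eq:wm}
\inf_\lambda\sum_{h,h'}\lambda(h)\lambda(h')\,|\langle\rho(h)f,\rho(h')f\rangle|^2=0,
\end{equation}
where $\lambda$ runs over the finitely supported probability measures on $\Gamma$.

Let $\mathcal H$ be the closed span of $\rho(\Gamma)f$, and let $S_h$ be the projection of $\mathcal H$ onto the line through $\rho(h)f$. The sum in \eqref{eq:wm} is the squared Hilbert--Schmidt norm of $\sum_h\lambda(h)S_h$. If the claim fails, then the element of least norm in the closed convex hull of the $S_h$ is a non-zero compact self-adjoint operator that commutes with $\rho$. One of its eigenspaces is a non-zero finite-dimensional invariant subspace $U\leq\mathcal H$.

By Lemma~\ref{lem:period}(i) there is $e\geq1$ such that $\rho(h)^e$ is the identity on $\mathcal H$ for all $h$. By Burnside's theorem a subgroup of $\mathrm{GL}_n(\C)$ of finite exponent is finite, so the kernel $K$ of the action on $U$ has finite index. By our assumption and Step~1, the averages of $\rho(h)f$ along a right F\o lner net of $K$ tend to zero uniformly on each coset of $K$. Thus $f$ is orthogonal to all $K$-fixed vectors, and in particular to $U$. As $U$ is invariant, $\mathcal H$ is orthogonal to $U$. This contradiction proves \eqref{eq:wm}.

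\smallskip
\emph{Step 4: conclusion.} Put $\psi(y)=\int f(yx)\overline{f(x)}\dd m(x)$ and $g_{h,h'}(x)=f(xh)\overline{f(xh')}$. For any $\lambda$ as above, right invariance of $m$ and the Cauchy--Schwarz inequality give
\begin{align*}
|\psi(y)|^2&\leq\int\Big|\sum_h\lambda(h)f(yxh)\overline{f(xh)}\Big|^2\dd m(x)\\
&=\sum_{h,h'}\lambda(h)\lambda(h')\int g_{h,h'}(yx)\overline{g_{h,h'}(x)}\dd m(x).
\end{align*}
The function $(y,x)\mapsto g_{h,h'}(yx)\overline{g_{h,h'}(x)}$ is a phase of degree at most $d-1$ on $\Gamma^2$. Let $W'\in\W_D(\Gamma)$. By Lemma~\ref{lem:W}(i) and induction, the integral of this phase against $W'\otimes m$ may be computed with any left invariant mean on $\Gamma^2$. Integrating against $m$ first in $y$ and then in $x$, we get $|m(g_{h,h'})|^2=|\langle\rho(h)f,\rho(h')f\rangle|^2$. So \eqref{eq:wm} shows that $W'(|\psi|^2)=0$ for every $W'\in\W_D(\Gamma)$.

Finally let $W=W'*W''$ with $W',W''\in\W_D(\Gamma)$. The phase $x\mapsto f(yx)\overline{f(y'x)}$ has degree at most $d-1$. Its $W''$-integral thus equals its $m$-integral, which is $\overline{\psi(y'y^{-1})}$. By Lemma~\ref{lem:CS},
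\[
|W(f)|^2\leq\iint|\psi(y'y^{-1})|\dd W'(y')\dd W'(y).
\]
The inner integral is zero for every $y$, because right translates of $W'$ lie in $\W_D(\Gamma)$.
\end{proof}

\begin{cor}\label{cor:finite}
Let $B$ be a finite abelian group and let $p\colon\Gamma\to B$ have degree at most $d$. Then every set $p^{-1}(b)$ is $2^d$-determined, with rational value.
\end{cor}

\begin{proof}
The indicator of $p^{-1}(b)$ is a linear combination of the phases $\chi\circ p$, where $\chi$ is a character of $B$. So it is $2^d$-determined; call its value $\sigma(b)$. We prove rationality by induction on $d$, the case $d=0$ being clear.

Let $S\leq B$ be the stabiliser of $\sigma$ under translation. By \eqref{eq:uniform}, for every $\varepsilon>0$ there is a finite set $F\subseteq\Gamma$ such that, for all $x$, the distribution of $p(hx)-p(x)$ over $h\in F$ is within $\varepsilon$ of $\sigma(\,\cdot+p(x))$. Take $\varepsilon$ less than half the distance between any two distinct translates of $\sigma$. Then the coset $p(x)+S$ is a function of
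\[
p'(x)=(p(hx)-p(x))_{h\in F}\in B^F.
\]
As $p'$ has degree at most $d-1$, the number $\sigma(b+S)$ is rational. Hence so is $\sigma(b)=\sigma(b+S)/|S|$.
\end{proof}

\subsection*{Nilpotent targets}

\begin{lem}\label{lem:torsion}
Let $B$ be abelian and let $p\colon\Gamma\to B$ have degree at most $d$. If $W\{p=0\}\geq\delta>0$ for some $W\in\W_{d+1}(\Gamma)$, then $ep=0$ for a positive integer $e=e(d,\delta)$.
\end{lem}

\begin{proof}
For $d=0$ take $e=1$. Otherwise write $W=\mu*W'$ with $\mu$ a CCM and $W'\in\W_d(\Gamma)$. Lemma~\ref{lem:CS} gives
\[
\delta^2\leq\iint W'\{x:p(yx)=p(y'x)\}\dd\mu(y')\dd\mu(y).
\]
So there are $y\in\Gamma$ and a set $Y$ with $\mu(Y)\geq\delta^2/4$ such that the integrand is at least $\delta^2/4$ for all $y'\in Y$. By induction, $e'=e(d-1,\delta^2/4)$ annihilates $p(y'x)-p(yx)$ for all $x\in\Gamma$ and $y'\in Y$. Hence $Y\subseteq Ky$, where $K$ is the subgroup of those $g$ with $e'p(gx)=e'p(x)$ for all $x$. It follows that $[\Gamma:K]\leq s\coloneqq\lfloor4/\delta^2\rfloor$.

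Let $p(x_0)=0$ and $g\in\Gamma$. The polynomial $n\mapsto e'p(g^nx_0)$ has period $s!$ and vanishes at $0$. By Lemma~\ref{lem:period}(ii) we may take $e=e'(s!)^d$.
\end{proof}

\begin{prop}\label{prop:nilpotent}
Let $P\colon\Gamma\to N$ be a polynomial map to a nilpotent group. Then $X=P^{-1}(1)$ is $D$-determined for some $D$, with rational value.
\end{prop}

\begin{proof}
Let $P$ have degree at most $d$. We may assume that its values generate $N$, and that $W(X)>0$ for some $W\in\W_{d+1}(\Gamma)$, since otherwise there is nothing to prove. By Lemma~\ref{lem:torsion} the abelianisation of $N$ has finite exponent. Being nilpotent, $N$ has finite exponent too. So $N$ is a product of $\ell$-groups $N_\ell$, for finitely many primes $\ell$. Let $P_\ell$ be the components of $P$. Using Theorem~\ref{thm:lazard}, embed $N_\ell$ in the ring $R_\ell=\F_\ell N_\ell/I^n$, and put $r_\ell=P_\ell-1\colon\Gamma\to R_\ell$.

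We check that $r_\ell$ is polynomial as a map to the additive group. If $Q$ is an $i$-fold derivative of $P_\ell$, call $q=Q-1$ a factor of weight $i+1$. With $q'=\partial_hQ-1$ we have
\[
q(xh)=q(x)+q'(x)+q(x)q'(x).
\]
So an additive derivative of a product of factors is a sum of products of greater total weight. A product that is not identically zero has fewer than $n$ factors, each of weight at most $d+1$. Hence all sufficiently high additive derivatives of $r_\ell$ vanish.

Let $\Xi=\prod_\ell\Hom(R_\ell,\F_\ell)$, and let $m$ be an invariant mean on this abelian group. The map
\[
p\colon\Gamma\times\Xi\to\prod_\ell\F_\ell,\qquad p(x,\xi)=\big(\xi_\ell(r_\ell(x))\big)_\ell,
\]
is a biadditive pairing of two polynomial maps, so it is polynomial. Put $\theta(b)=\prod_\ell\theta_\ell(b_\ell)$, where $\theta_\ell(0)=1$ and $\theta_\ell=-1/(\ell-1)$ elsewhere on $\F_\ell$. For fixed $x$, the map $\xi\mapsto p(x,\xi)$ is a homomorphism onto the product of those $\F_\ell$ for which $r_\ell(x)\neq0$. Therefore $\int\theta(p(x,\xi))\dd m(\xi)$ is $1$ if $x\in X$ and $0$ otherwise. Thus $W(X)=(W\otimes m)(\theta\circ p)$ for every mean $W$, and the result follows from Lemma~\ref{lem:W}(i) and Corollary~\ref{cor:finite}.
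\end{proof}

\begin{thm}\label{thm:equations}
Let $G$ be virtually nilpotent and let $w\in G*F_n$. Then $\{x\in G^n:w(x)=1\}$ is $D$-determined for some $D$, with rational value. In particular, all left invariant means on $G^n$ give it the same rational measure.
\end{thm}

\begin{proof}
Let $H\unlhd G$ be nilpotent of finite index, and fix $a\in G^n$. As a function of $x\in H^n$, the element $w(ax)$ is the product of $w(a)$ and finitely many maps $x\mapsto(x_i^{\pm1})^g$ with $g\in G$. If $w(a)\notin H$, there are no solutions in $aH^n$. Otherwise $x\mapsto w(ax)$ is a polynomial map $H^n\to H$, by Theorem~\ref{thm:leibman}. Now apply Proposition~\ref{prop:nilpotent} and Lemma~\ref{lem:W}(ii).
\end{proof}

\section{Independence of the mean}\label{sec:indep}

It remains to pass from convolutions to a single CCM. This is possible because the functions being integrated are positive definite.

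\begin{lem}\label{lem:pd}
Let $\psi$ be a positive definite function on an amenable group. If $\psi$ is $D$-determined for some $D$, then it is $1$-determined.
\end{lem}

\begin{proof}
Write $\psi(x)=\langle\pi(x)v,v\rangle$ with $\pi$ a unitary representation, and let $\Pi$ be the orthogonal projection onto the invariant vectors. For a mean $\nu$, define an operator $\pi(\nu)$ by $\langle\pi(\nu)u,u'\rangle=\int\langle\pi(x)u,u'\rangle\dd\nu(x)$. Then $\pi(\nu*\nu')=\pi(\nu)\pi(\nu')$ and $\pi(\nu)\Pi=\Pi\pi(\nu)=\Pi$. If $m$ is left invariant, the image of $\pi(m)$ consists of invariant vectors, so $\pi(m)=\Pi$. The value of $\psi$ is therefore $\langle\Pi v,v\rangle$.

Let $\mu$ be a CCM, let $\check\mu$ be its image under inversion, and put $A=\pi(\mu)-\Pi$. Since $\pi(\check\mu)=\pi(\mu)^*$, the mean $W=(\check\mu*\mu)^{*D}$ satisfies $\pi(W)=(A^*A)^D+\Pi$. As $W$ lies in $\W_D$, we get $\langle(A^*A)^Dv,v\rangle=0$. Hence $Av=0$, and $\mu(\psi)=\langle\Pi v,v\rangle$.
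\end{proof}

\begin{thm}\label{thm:indep}
For every group $G$ and every $k\geq1$, the number $\dc^k_\mu(G)$ is rational and independent of the CCM $\mu$. If $G$ is virtually nilpotent, it is the measure of $\Nil_k(G)$ with respect to any left invariant mean on $G^{k+1}$.
\end{thm}

\begin{proof}
If $G$ is not virtually nilpotent, then $\dc^k_\mu(G)=0$ for all $\mu$ by Theorem~\ref{thm:structure}. So suppose that it is, and fix a bi-invariant mean $m$ on $G$. Let $\varphi_0$ be the indicator of $\{1\}$ and put $\varphi_{j+1}(u)=\int\varphi_j([u,x])\dd m(x)$. Thus
\[
\varphi_j(u)=m^{(j)}\{(x_1,\ldots,x_j):[u,x_1,\ldots,x_j]=1\}.
\]
Each $\varphi_j$ is a real class function, since $m$ is invariant under conjugation.

We claim that $\varphi_j$ is positive definite, and that so is $\psi_{j,u}\colon x\mapsto\varphi_j([u,x])$ for every $u\in G$. The function $\varphi_0$ is positive definite. If $\varphi_j$ is, then
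\[
\psi_{j,u}(xy^{-1})=\varphi_j\big((u^y)^{-1}u^x\big)
\]
is a positive semidefinite kernel in $x$ and $y$, so $\psi_{j,u}$ is positive definite. Also $\varphi_j([u,x])=\varphi_j([x,u])$, so $\varphi_{j+1}=\int\psi_{j,x}\dd m(x)$ is an average of positive definite functions. This proves the claim.

For any mean $W$ on $G$, each of $W(\psi_{j,u})$ and $W(\varphi_j)$ is the $(W\otimes m^{(j)})$-measure of the solution set of an equation in $G^{j+1}$. By Theorem~\ref{thm:equations} and Lemma~\ref{lem:W}(i), the functions $\psi_{j,u}$ and $\varphi_j$ are $D$-determined for some $D$. By Lemma~\ref{lem:pd}, every CCM $\mu$ satisfies
\[
\int\varphi_j([u,x])\dd\mu(x)=\varphi_{j+1}(u)\qquad\text{and}\qquad\mu(\varphi_k)=m(\varphi_k).
\]
Evaluating the iterated integral from the inside out gives
\[
\dc^k_\mu(G)=\mu(\varphi_k)=m(\varphi_k)=m^{(k+1)}(\Nil_k(G)).
\]
As $m^{(k+1)}$ is left invariant, Theorem~\ref{thm:equations} finishes the proof.
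\end{proof}

\begin{cor}\label{cor:amenable}
If $G$ is amenable, then every left invariant mean on $G^2$ gives measure $\dc^1(G)$ to the set of commuting pairs.
\end{cor}

\begin{proof}
FAF groups are virtually nilpotent, so for them this is Theorem~\ref{thm:indep}. For all other amenable groups both numbers are zero, by \cite[Theorems~1.4 and~1.6]{MV}.
\end{proof}

\section{Compact groups and finite groups}\label{sec:cors}

\begin{cor}\label{cor:compact}
Let $G$ be a compact Hausdorff group in which $\Nil_k(G)$ has positive Haar measure. Then $G$ has an open subgroup that is nilpotent of class at most $k$.
\end{cor}

\begin{proof}
The proof of Proposition~\ref{prop:Tlarge} applies to Haar measure. Indeed, centralisers are closed, so their measure is the reciprocal of their index; the sets measured there are Borel; and each $G/C_y$ is a compact group whose Haar measure is the image of that of $G$. So the closed set $T=T_k(G)$ is $r$-large for some $r$. A Borel subset of $G$ that contains a subgroup of index at most $r$ has measure at least $1/r$. By Fubini's theorem, $T$ has measure at least $r^{-(k+1)}$.

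Translation is continuous on $L^1(G^{k+1})$. Hence there is a neighbourhood $U$ of $1$ in $G$ with the following property: for each $u\in U^{k+1}$ there is $x\in G^{k+1}$ such that all the points $(x_0u_0^{\epsilon_0},\ldots,x_ku_k^{\epsilon_k})$, with $\epsilon_i\in\{0,1\}$, lie in $T$. Using transversality in one coordinate at a time, we get $u\in T$. So $U^{k+1}\subseteq T$, and transversality again gives $\langle U\rangle^{k+1}\subseteq T\subseteq\Nil_k(G)$. The subgroup $\langle U\rangle$ is as required.
\end{proof}

\begin{cor}\label{cor:limit}
If $G_1,G_2,\ldots$ are finite groups and $\dc^k(G_n)\to\alpha$, then $\alpha$ is rational.
\end{cor}

\begin{proof}
We may assume that $\alpha>0$. By Theorem~\ref{thm:structure}, a non-principal ultraproduct $G$ of the $G_n$ is virtually nilpotent. The uniform measures induce a left invariant, finitely additive probability measure on the internal subsets of $G^{k+1}$, and it gives measure $\alpha$ to $\Nil_k(G)$. Extend it to a mean $\nu$, and let $m$ be a left invariant mean on $G^{k+1}$. Then $m*\nu$ is left invariant and agrees with $\nu$ on internal sets. So $\alpha$ is rational by Theorem~\ref{thm:equations}.
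\end{proof}

\section{Counterexamples}\label{sec:examples}

The first example proves Theorem~\ref{thm:sharp}. Like the example for $k=2$ in \cite[\S2]{ES}, it is built from a nilpotent algebra attached to a bilinear form.

\begin{ex}\label{ex:sharp}
Let $V$ be an $\F_2$-vector space of finite or countable dimension, with the symmetric bilinear form for which a chosen basis is orthonormal. Let $\mathfrak m=V\oplus\F_2z$, and make $R=\F_2\oplus\mathfrak m$ a commutative unital algebra by setting $vv'=\langle v,v'\rangle z$ for $v,v'\in V$, and $z\mathfrak m=0$. Define
\[
M=\mathfrak m\otimes R^{\otimes(k-1)}\subseteq R^{\otimes k},\qquad Q=(1+\mathfrak m)^k,\qquad G(V)=Q\ltimes M,
\]
where $(1+a_1,\ldots,1+a_k)$ acts on $M$ as multiplication by $(1+a_1)\otimes\cdots\otimes(1+a_k)$. For $x_j=q_ju_j$ with $q_j\in Q$ and $u_j\in M$, and for $n\geq1$, a direct calculation gives
\begin{equation}\label{eq:comm}
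[x_0,\ldots,x_n]=u_0A_0-u_1A_1,\qquad\text{where }A_l=\prod_{0\leq j\leq n,\ j\neq l}(q_j-1).
\end{equation}
Give $V$ degree $1$ and $z$ degree $2$. Then $M$ lives in degrees $1$ to $2k$, so $G(V)$ is nilpotent of class at most $2k$.

We first bound $\dc^k(G(V))$ from below when $V$ is finite. Take $n=k$ in \eqref{eq:comm}, choose the $x_j$ uniformly at random, and write $q_j=(1+a_{j1},\ldots,1+a_{jk})$. Choosing $q_0,\ldots,q_k$ in turn shows that, with probability at least $2^{-k^2(k+1)/2}$, we have $a_{ji}a_{j'i}=0$ for all $i$ and all $j\neq j'$.

Suppose that this happens, and expand $A_l$. In a non-zero term, each of the $k$ factors $q_j-1$ must occupy a non-empty set of tensor positions, and these sets must be disjoint. So $A_l$ is a sum of $k!$ tensors $b_1\otimes\cdots\otimes b_k$ with all $b_i\in\mathfrak m$. Since $\mathfrak mb_1\subseteq\F_2z$ and $Rb_i\subseteq\F_2b_i+\F_2z$, we get $\dim MA_l\leq2^{k-1}k!$. Therefore
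\[
\dc^k(G(V))\geq\alpha_k\coloneqq2^{-k^2(k+1)/2-2^kk!}.
\]
If $V$ is infinite, then $G(V)$ is the increasing union of the groups $G(\F_2^n)$. Any accumulation point of the uniform measures on the groups $G(\F_2^n)^{k+1}$ is a left invariant mean, so Theorem~\ref{thm:indep} gives $\dc^k(G(V))\geq\alpha_k$ here too.

Now let $H\leq G(V)$ have index at most $2^t$, where $2t<\dim V$. Let $V_0$ consist of those $v\in V$ with $v\otimes1\otimes\cdots\otimes1\in H$. For $1\leq i\leq k$, intersect $H$ with the $i$-th factor of $Q$, and let $V_i$ be the image of this subgroup under the homomorphism $1+v+cz\mapsto v$. All these subspaces have codimension at most $t$, and two subspaces of codimension at most $t$ are never orthogonal.

So we can choose $u=v\otimes1\otimes\cdots\otimes1\in H$ and $q_1=1+a_1\in H$ in the first factor of $Q$, with $va_1=z$. For $2\leq i\leq k$ we can choose $q_i=1+a_i$ and $q_i'=1+a_i'$ in $H$ and in the $i$-th factor of $Q$, with $a_ia_i'=z$. Then
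\[
[u,q_1,q_2,q_2',\ldots,q_k,q_k']=z\otimes\cdots\otimes z\neq0,
\]
and so $\gamma_{2k}(H)\neq1$. This gives the finite groups required in Theorem~\ref{thm:sharp}.

If $V$ is infinite, we have shown that $\gamma_{2k}(H)\neq1$ for every finite index subgroup $H$. It follows that $\gamma_{2k-1}(H)$ is infinite, for otherwise $C_H(\gamma_{2k-1}(H))$ would be a finite index subgroup of class at most $2k-1$.
\end{ex}

The second example shows that Corollary~\ref{cor:amenable} has no analogue for $k\geq2$. So virtual nilpotence cannot be weakened to amenability in Theorem~\ref{thm:inv}.

\begin{ex}
Let $G$ be the group of finitely supported permutations of $\{1,2,\ldots\}$. It is amenable and not virtually nilpotent, so $\dc^k(G)=0$ for all $k$. Let $S_n\leq G$ be the symmetric group on $\{1,\ldots,n\}$. Choose commuting elements $a=a_n$ and $b=b_n$ of $G$ such that $S_n$, $S_n^a$, $S_n^b$ and $S_n^{ab}$ have pairwise disjoint supports. For $g,h\in S_n$ we have
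\[
[ga,hb]=(g^{-1})^a\,(h^{-1}g)^{ab}\,h^b,
\]
which commutes with $S_n$. So for $k\geq2$ the set $S_na\times S_nb\times S_n^{k-1}$ lies in $\Nil_k(G)$. The uniform measures on these sets accumulate at a left invariant mean on $G^{k+1}$ that gives $\Nil_k(G)$ measure $1$.
\end{ex}

\end{document}
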